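\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\Br{{\rm Br}}
\def\Spec{{\rm Spec}}
\def\Ga{\Gamma}

\title{Split fibres and a question of Colliot-Th\'el\`ene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Colliot-Th\'el\`ene asked whether a variety over a function field that has a split fibre at every
discrete valuation has a model, over a projective base, containing an open subset which is smooth
and surjective over the base with geometrically integral fibres. We show that the answer is
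negative in every transcendence degree at least 2. A quartic del Pezzo surface over $\Q(x,y)$
shows that it remains negative when the hypothesis is imposed at valuations of all ranks.
We also obtain smooth Fano hypersurfaces violating the Hasse principle over ${\mathbb C}((x,y))$.
\end{abstract}

{\small\tableofcontents}

\section*{Introduction}

A scheme of finite type over a field is called {\em split} if it contains a geometrically integral
open subscheme. Skorobogatov \cite{Sko96} introduced this notion for use in the fibration method.
For a family of varieties over a number field, splitness of the fibres is what allows one to
lift local points of the base at almost all places, by the Lang--Weil estimates and Hensel's lemma.

Over a curve there are finitely many fibres to examine, and whether they are split does not depend
on the choice of a regular model. Over a base of higher dimension one has to take account of the
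fibres in higher codimension and of birational modifications of the base. Colliot-Th\'el\`ene
asked whether the discrete valuations control all of this.

Let $k$ be a field of characteristic zero, let $K$ be the function field of a geometrically integral
$k$-variety, and let $X$ be a smooth, projective, geometrically integral variety over $K$.
By an {\em admissible model} of $X$ we mean a morphism $\X\to B$ of smooth, projective,
geometrically integral $k$-varieties, with $k(B)=K$ and generic fibre $X$, together with
an open subset $U\subset\X$ such that $U\to B$ is smooth and surjective with geometrically
integral fibres.

\medskip

\noindent{\bf Question} \cite[\S 3.4, Question 3.10]{CT11} {\em
Suppose that over every discrete valuation ring containing $k$ with fraction field $K$, the
variety $X$ has a regular, proper, flat model with split special fibre.
Does $X$ have an admissible model?}

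\medskip

If $K$ has transcendence degree 1, the answer is positive: take a regular projective model and keep
one smooth geometrically integral open subset of each singular fibre. We show that the answer is
negative in every larger transcendence degree.

The hypothesis of the question can be formulated for a valuation of any rank (Definition
\ref{split}), and a variety with an admissible model satisfies it at all valuations. Our main
result says that this stronger hypothesis is not sufficient either.

\medskip

\noindent{\bf Theorem A} {\em
Let $k$ be a field of characteristic zero, let $K=k(x,y)$, and put $g=24x/(x^2-23x+1)$.
The equations
$$t_0t_1=t_2(t_2+t_3),\qquad
t_3^2-xt_4^2=y\,t_0t_1-xg^2(y+g^2)\,t_0^2-xy(y+g^4)\,t_1^2$$
define a quartic del Pezzo surface $X\subset\P^4_K$ which is split at every valuation of $K$
trivial on $k$, and which has no admissible model.}

\medskip

The obstruction is topological. Consider the monomial valuations $v_\rho$ of $K$ with
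$v_\rho(x)=1$ and $v_\rho(y)=\rho>0$. An admissible model would extend each $v_\rho$ to $K(X)$,
continuously in $\rho$, and without enlarging the value group when $\rho$ is irrational.
On our surface, such an extension gives $t_0/t_1$ a positive value at one end of an
interval and a negative value at the other end, and it cannot give a value close to zero in between.

The same argument applies to rational points. For any field $k$ write $k((x,y))$ for the
fraction field of $k[[x,y]]$.

\medskip

\noindent{\bf Theorem B} {\em
Let $k$ be algebraically closed of characteristic zero. Let $d\geq 4$ be even and let
$d\leq n\leq d^2-5$. There is a smooth hypersurface $X\subset\P^{n+1}$ of degree $d$ over
$K=k(x,y)$ with the following properties.

{\rm (a)} $X$ has a point over the henselisation of $K$ at every non-trivial valuation trivial on
$k$, but $X$ has no admissible model.

{\rm (b)} $X$ has a point over the henselisation of $k((x,y))$ at every non-trivial valuation
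whose ring contains $k[[x,y]]$, but $X$ has no point over $k((x,y))$.

\noindent The surface of Theorem A has the same properties.}

\medskip

Our last result treats the remaining transcendence degrees. It also shows that among rationally
connected varieties the dimension in Theorem A is the smallest possible.

\medskip

\noindent{\bf Theorem C} {\em
The answer to the question is positive for Weil restrictions of Severi--Brauer varieties, in
particular for conics and quadric surfaces. It is positive for all smooth quadrics of positive dimension if
$k$ is algebraically closed and $K$ has transcendence degree at most $2$. For every $K$ of
transcendence degree at least $3$ it is negative for some quadric threefold.}

\medskip

The closest earlier work is an example of Wittenberg \cite[Remarque 3.3]{CT11}: the conic
$t_0^2=xt_1^2+yt_2^2$ over ${\mathbb C}(x,y)$ has a component of multiplicity 1 at every discrete
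valuation, yet none of its proper flat models over a smooth projective base has sections locally in
the \'etale topology. That conic does not satisfy the hypothesis of the question. The quadric in
Theorem C is an adaptation of his example, and like it is obstructed at a single valuation of higher
rank. No single valuation accounts for Theorem A.

Over a number field, an admissible model implies that $\X\to B$ is surjective on local points at
almost all places. Colliot-Th\'el\`ene conjectured that this surjectivity follows from the hypothesis
of the question. The conjecture was proved by Denef \cite{Den19} and sharpened by Loughran, Skorobogatov
and Smeets \cite{LSS20}. By Theorem A, it cannot be proved in general by constructing an admissible model.
Failures of the Hasse principle over fields such as ${\mathbb C}((x,y))$ were found by
Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS16}, who applied reciprocity laws to Brauer classes.
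The hypersurfaces of Theorem B have dimension at least 4, so their Brauer classes all come from the ground field.
Our argument is modelled instead on the obstruction to sections over a real curve which comes from the
connected components of the real locus, see \cite{CT96, Duc98}.

Section \ref{S1} collects the facts on valuations that we need and constructs the obstruction.
In Section \ref{S2} we introduce the del Pezzo surface and the hypersurfaces and study their points over
valued fields. The three theorems are proved in Section \ref{S3}.

\section{Preliminaries} \label{S1}

\subsection{Split varieties}

Throughout, $k$ has characteristic zero and all valuations are trivial on $k$. We write $O_v$ for the
ring of a valuation $v$, and put $v(0)=\infty$. An extension of valued fields $(L,w)/(K,v)$
will be called {\em regular} if the value groups are equal and the residue field of $v$ is
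algebraically closed in that of $w$. The henselisation is an example.

\begin{defi} \label{split} {\rm
A variety $X$ over $K$ is {\em split at} $v$ if $X(L)\neq\emptyset$ for some regular extension
$(L,w)$ of $(K,v)$.}
\end{defi}

Let $X$ be smooth, projective and geometrically integral, and let $v$ be discrete of rank 1. By
resolution of singularities, $X$ has a regular, proper, flat model over $O_v$. The special fibre of any
such model is split if and only if $X$ is split at $v$, see \cite[Proposition 3.8]{CT11}.
So the hypothesis of the question says that $X$ is split at all discrete valuations of rank 1.

\begin{lem} \label{gauss}
Let $v$ be a valuation of $K$, and let $V$ be a smooth $O_v$-scheme with geometrically integral
special fibre. If there is a $K$-morphism $V_K\to X$, then $X$ is split at $v$.
In particular, a variety with an admissible model is split at every valuation.
\end{lem}
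{\em Proof.} Let $R$ be the local ring of $V$ at the generic point of the special fibre. Near this
point $V$ is \'etale over an affine space $\A^n_{O_v}$. Hence $R$ is a local ring of an \'etale algebra
over the ring of the Gauss extension of $v$. It is therefore a valuation ring with the same value
group as $v$. Its residue field is the function field of the special fibre, so its fraction field is a
regular extension of $K$ over which $X$ has a point.

Given an admissible model, the generic point of $B$ extends to $\Spec(O_v)\to B$ because $B$ is
proper. Apply the first assertion to $V=U\times_B\Spec(O_v)$. \hfill $\Box$

\subsection{Monomial valuations} \label{mon}

We recall a standard construction, see for example \cite[\S 3]{JM12}. Let $R$ be a regular local
$k$-algebra of dimension 2 with regular parameters $z_1,z_2$. Choose a coefficient field
$\kappa\supset k$ of the completion, so that $\widehat R=\kappa[[z_1,z_2]]$. For
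$a=(a_1,a_2)\in\R_{\geq 0}^2$ and non-zero $f=\sum c_{ij}z_1^iz_2^j\in R$ put
$$w_a(f)=\min\{ia_1+ja_2 : c_{ij}\neq 0\}.$$
This defines a valuation of the fraction field of $R$ with value group $\Z a_1+\Z a_2$.
The support of $f$ has finitely many minimal elements for the product order, so $w_a(f)$ is a
continuous function of $a$ on the closed quadrant. Since $R\to\widehat R$ is faithfully flat,
$w_{(1,0)}$ and $w_{(0,1)}$ are the orders of vanishing along the prime divisors $z_1=0$ and $z_2=0$
of $\Spec(R)$.

From here until the end of Section \ref{S2} we take $K=k(x,y)$. For real $\rho>0$ let $v_\rho$ be the
monomial valuation of $K$ with $v_\rho(x)=1$ and $v_\rho(y)=\rho$. Its value group is
$\Ga_\rho=\Z+\Z\rho$.

\begin{defi} {\rm
A {\em path} on a field $L\supset K$ is a family $(w_\rho)_{\rho>0}$ of real valuations of $L$ such that
$w_\rho$ extends $v_\rho$, the value group of $w_\rho$ is $\Ga_\rho$ for irrational $\rho$, and the
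function $\rho\mapsto w_\rho(f)$ is continuous for each $f\in L^\times$.}
\end{defi}

Taking $R=k[[x,y]]$ and $a=(1,\rho)$ we obtain a path on $k((x,y))$.

\begin{prop} \label{path}
If a variety $X$ over $K=k(x,y)$ has an admissible model, then there is a path on $K(X)$.
\end{prop}
{\em Proof.} Let $U\to B$ be as in the definition of an admissible model. There is a sequence of
blowings-up of closed points $B'\to\cdots\to\P^1_k\times\P^1_k$ such that the birational map from
$B'$ to $B$ is a morphism.

We claim that on each surface in this sequence one can find the following data: vectors
$e_0=(1,0),e_1,\ldots,e_r=(0,1)$ in $\Z^2_{\geq 0}$ with $\det(e_{j-1},e_j)=1$, and $k$-points
$b_1,\ldots,b_r$, such that the local ring at $b_j$ is the localisation of $k[z_{j1},z_{j2}]$ at the
origin. Here $z_{j1},z_{j2}$ are the Laurent monomials in $x,y$ whose exponents form the basis dual to
$e_{j-1},e_j$. On $\P^1_k\times\P^1_k$ take $r=1$ and let $b_1$ be the point $x=y=0$. When $b_j$ is blown
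up, insert the vector $e_{j-1}+e_j$ and replace $b_j$ by the origins of the two standard charts.
Blowing up any other point does not change the local rings in question. This proves the claim.

Consider these data on $B'$. Let $E_j\subset B'$ be the centre of the monomial valuation that takes the
values $e_j$ on $(x,y)$. It is an irreducible curve. At $b_j$ the curves $E_{j-1}$ and $E_j$ are given by
$z_{j1}=0$ and $z_{j2}=0$, respectively.

Put $U'=U\times_BB'$. The morphism $U'\to B'$ is smooth and surjective with geometrically integral
fibres. Hence the inverse image of an irreducible closed subset of $B'$ is irreducible. In particular,
$U'$ is an integral variety with function field $K(X)$, and the inverse image of $E_j$ is a prime
divisor $D_j$. Let $R_j$ be the local ring of $U'$ at the generic point of the fibre over $b_j$.
By smoothness, $R_j$ is regular of dimension 2 with regular parameters $z_{j1},z_{j2}$.

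Given $\rho>0$, write $(1,\rho)=a_1e_{j-1}+a_2e_j$ with $a_1,a_2\geq 0$, and let $w_\rho$ be the
valuation $w_a$ of $K(X)$ attached to $R_j$. There are two choices of the index only if $(1,\rho)=ce_j$
for some $c>0$ and $0<j<r$. In this case both $R_j$ and $R_{j+1}$ give $c$ times the order of vanishing
along $D_j$. So $w_\rho$ is well defined, and $w_\rho(f)$ is continuous in $\rho$. A polynomial in $x,y$ is a
Laurent polynomial in $z_{j1},z_{j2}$ with the same coefficients, so $w_\rho$ extends $v_\rho$. Its
value group is $\Z a_1+\Z a_2=\Ga_\rho$. \hfill $\Box$

\subsection{The obstruction}

\begin{defi} \label{obs} {\rm
Let $X\subset\P^N_K$ be a closed subvariety, with homogeneous coordinates $t_0,\ldots,t_N$, and let
$0<\rho_0<\rho_1$ be irrational. We say that $X$ is {\em obstructed on} $[\rho_0,\rho_1]$ if the
following holds for every irrational $\rho\in[\rho_0,\rho_1]$, every extension $(L,w)$ of $(K,v_\rho)$
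with value group $\Ga_\rho$, and every point $(t_0:\ldots:t_N)\in X(L)$.
\begin{itemize}
\item[(i)] If $\rho=\rho_0$, then $w(t_0)>w(t_1)$.
\item[(ii)] If $\rho=\rho_1$, then $w(t_0)<w(t_1)$.
\item[(iii)] If $t_0t_1\neq 0$, then $|w(t_0/t_1)|\geq 1/2$.
\end{itemize}}
\end{defi}

No condition is placed here on the residue field of $w$.

\begin{prop} \label{ivt}
Suppose that $X$ is obstructed on some interval. Then $X(L)=\emptyset$ for every field
$L\supset K$ on which there is a path. Consequently $X$ has no point over $k((x,y))$ and no admissible model.
\end{prop}
{\em Proof.} Let $(t_0:\ldots:t_N)\in X(L)$. Conditions (i) and (ii) give $t_1\neq 0$ and $t_0\neq 0$.
The continuous function $\rho\mapsto w_\rho(t_0/t_1)$ is positive at $\rho_0$ and negative at $\rho_1$.
By (iii) its absolute value is at least $1/2$ on a dense subset of $[\rho_0,\rho_1]$, hence on the whole
interval. This contradicts the intermediate value theorem.

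For the last assertion take $L=k((x,y))$ and $L=K(X)$. In the second case $X(L)$ contains the generic
point, so there is no path on $K(X)$, and we conclude by Proposition \ref{path}. \hfill $\Box$

\section{Points over valued fields} \label{S2}

\subsection{An auxiliary function}

Recall that
$$g=\frac{24x}{x^2-23x+1}=\frac{24x}{(x+1)^2-25x}.$$
We have $v_\rho(g)=1$ for all $\rho$. The coefficients come from the arithmetic progression of squares
$1,25,49$, and matter only when $k$ is not algebraically closed.

\begin{lem} \label{alt}
Let $(L,v)$ be a henselian valued field containing $K$, let $z\in L^\times$, and let $e$ be a positive
integer. Assume that $e=2$ or that $k$ is algebraically closed. Then at least one of the following holds.

{\rm (a)} One of $x$, $1+z/g^e$, $1+g^{2e}/z$ is an $e$-th power in $L^\times$.

{\rm (b)} The elements $x$, $g$, $z$ are units, and so is one of $z+g^e$, $z+g^{2e}$.
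\end{lem}
{\em Proof.} If $v(z)>ev(g)$ or $v(z)<2ev(g)$, then (a) holds by Hensel's lemma. So assume that
$2ev(g)\leq v(z)\leq ev(g)$. Then $v(g)\leq 0$. If $v(x)\neq 0$, then $v(g)=|v(x)|>0$. Hence $x$ is a
unit. Let $\bar x$ be its residue.

Suppose that (b) fails. Either $v(g)<0$, or else $g$ and $z$ are units and both $z+g^e$ and $z+g^{2e}$
lie in the maximal ideal. In the first case $(\bar x+1)^2=25\bar x$. In the second case the residue
$\bar g$ of $g$ satisfies $\bar g^e=1$, and $(\bar x+1)^2=(25+24/\bar g)\bar x$. Thus $\bar x$ is
algebraic over $k$, so it is an $e$-th power if $k$ is algebraically closed. If $e=2$, then
$(\bar x+1)^2$ equals $25\bar x$, $49\bar x$ or $\bar x$, so $\bar x$ is a square. By Hensel's lemma
$x$ is an $e$-th power. \hfill $\Box$

\subsection{A quartic del Pezzo surface} \label{dp}

In this subsection we put
$$\alpha=xg^2(y+g^2)=xg^4(1+y/g^2),\qquad \gamma=xy(y+g^4)=xy^2(1+g^4/y).$$
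The variety $X$ of Theorem A is the common zero set of
$$\Phi_1=t_0t_1-t_2^2-t_2t_3,\qquad \Phi_2=t_3^2-xt_4^2-yt_0t_1+\alpha t_0^2+\gamma t_1^2.$$

\begin{lem} \label{smooth}
The variety $X$ is a quartic del Pezzo surface.
\end{lem}
{\em Proof.} The form $\lambda\Phi_1+\mu\Phi_2$ is an orthogonal sum of forms in the variables $t_4$,
$(t_2,t_3)$ and $(t_0,t_1)$. Up to a factor in $K^\times$ its determinant is
$$\mu\cdot\lambda(\lambda+4\mu)\cdot\big((\lambda-y\mu)^2-4\alpha\gamma\mu^2\big).$$
The function $\alpha\gamma$ is non-zero and vanishes along $x=0$, so $4\alpha\gamma$ is different from
$0$, $y^2$ and $(y+4)^2$. Hence the determinant has five distinct roots, which is the usual criterion for
$X$ to be a smooth complete intersection. \hfill $\Box$

\begin{prop} \label{dploc}
The surface $X$ is split at every valuation of $K$. It has a point over every henselian valued field
$L\supset K$ with $C_1$ residue field.
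\end{prop}
{\em Proof.} The planes $t_1=t_2=0$ and $t_0=t_2=0$ meet $X$ in the conics
$$t_3^2-xt_4^2+\alpha t_0^2=0\qquad\text{and}\qquad t_3^2-xt_4^2+\gamma t_1^2=0.$$
Let $L\supset K$ be a henselian valued field. Apply Lemma \ref{alt} with $e=2$ and $z=y$.
In case (a), one of $x$, $\alpha/x$, $\gamma/x$ is a square in $L$, so one of the conics has an $L$-point.
In case (b), all coefficients of one of the conics are units. This conic is then smooth over the valuation
ring, and has an $L$-point if the residue field is $C_1$. This proves the second assertion.

For the first, let $L$ be the henselisation of $K$ at the given valuation. In case (a) we have a point over
a regular extension of $K$. In case (b) we apply Lemma \ref{gauss} to the smooth conic. \hfill $\Box$

\begin{prop} \label{dpobs}
The surface $X$ is obstructed on $[\sqrt2,3\sqrt2]$.
\end{prop}
{\em Proof.} Let $\rho$, $(L,w)$ and $(t_0:\ldots:t_4)$ be as in Definition \ref{obs}, and write
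$\Ga=\Ga_\rho$. The classes of $0,1,\rho,1+\rho$ in $\Ga/2\Ga$ are distinct. We have
$$w(\alpha)=3+\min(\rho,2),\qquad w(\gamma)=1+\rho+\min(\rho,4).$$
Since $\rho<9/2$, it follows that
\begin{equation} \label{gap}
w(\alpha)\geq\rho+1/2,\qquad w(\gamma)\geq\rho+1/2.
\end{equation}
Write the equation $\Phi_2=0$ as $N=M-M_0-M_1$, where
$$N=t_3^2-xt_4^2,\qquad M=yt_0t_1,\qquad M_0=\alpha t_0^2,\qquad M_1=\gamma t_1^2.$$
The two terms of $N$ cannot cancel, so $w(N)=\min(2w(t_3),1+2w(t_4))$. In particular, if $t_0=t_1=0$, then
$t_3=t_4=0$, and $\Phi_1=0$ gives $t_2=0$. So $(t_0,t_1)\neq(0,0)$, and
$\nu=\min(w(M),w(M_0),w(M_1))$ is finite. We make two observations.

\smallskip

(1) {\em If only one of $M,M_0,M_1$ has valuation $\nu$, then $\nu\equiv 0$ or $1$ modulo $2\Ga$.}
Indeed, in this case $\nu=w(N)$.

\smallskip

(2) {\em If $w(M)=\nu$, then $\nu\equiv\rho$ modulo $2\Ga$.} Otherwise
$w(t_0t_1)=w(t_2)+w(t_2+t_3)$ is not in $2\Ga$. Then $w(t_2)\neq w(t_2+t_3)$, and the smaller of these two
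values equals $w(t_3)$. We obtain
$$w(t_0t_1)\geq 2w(t_3)\geq w(N)\geq\nu=\rho+w(t_0t_1),$$
which is absurd.

\smallskip

If $t_0t_1\neq 0$ and $|w(t_0/t_1)|<1/2$, then by (\ref{gap}) only $M$ has valuation $\nu$. This
contradicts (1) and (2), and proves (iii).

Let $\rho=\sqrt2$ and suppose that $w(t_0)\leq w(t_1)$. Then $t_0\neq 0$, and $w(M_1)>\nu$ by (\ref{gap}).
Since $\rho<2$, we have $w(M_0)\equiv 1+\rho$ modulo $2\Ga$. By (2), exactly one of $M$ and $M_0$ has
valuation $\nu$, and $\nu\equiv\rho$ or $1+\rho$. This contradicts (1), and proves (i).

Let $\rho=3\sqrt2$ and suppose that $w(t_0)\geq w(t_1)$. Then $t_1\neq0$ and $w(M_0)>\nu$. Since $\rho>4$, we
have $w(M_1)\equiv 1+\rho$ modulo $2\Ga$. The same contradiction proves (ii). \hfill $\Box$

\subsection{Hypersurfaces} \label{hyp}

In this subsection $k$ is algebraically closed. Let $d=2m\geq 4$ and $d\leq n\leq d^2-5$. Put $z=xy$ and
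$$\alpha=g^{2d}(z+g^d)=g^{3d}(1+z/g^d),\qquad
\gamma=z(z+g^{2d})^{d-1}=z^d(1+g^{2d}/z)^{d-1}.$$
Choose distinct monomials $c_2,\ldots,c_{n+1}$ of the form $x^ay^b$, where $0\leq a,b<d$ and $(a,b)$ does not
belong to the five-element set
$$\Sigma=\{(0,1),\ (m,1),\ (0,m+1),\ (m,m+1),\ (1,1)\}.$$
We take the first $d$ of them to be $1,x,\ldots,x^{d-1}$. Let $Y\subset\P^{n+1}_K$ be the hypersurface
\begin{equation} \label{Y}
\sum_{j=2}^{n+1}c_jt_j^d=y\,t_0^mt_1^m+\alpha t_0^d+\gamma t_1^d.
\end{equation}
The function $\alpha\gamma$ is non-zero and vanishes along $x=0$, so $y^2\neq4\alpha\gamma$. The binary form on
the right is therefore separable, and $Y$ is smooth.

\begin{prop} \label{hyploc}
The hypersurface $Y$ has a point over every henselian valued field $L\supset K$ with $C_1$ residue field.
\end{prop}
{\em Proof.} Apply Lemma \ref{alt} with $e=d$. In case (a), one of $x$, $\alpha$, $\gamma$ is a $d$-th power,
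and there is a solution of (\ref{Y}) whose only non-zero coordinates are $t_2$ and, respectively, $t_3$, $t_0$
or $t_1$. In case (b), $x$ and one of $\alpha$, $\gamma$ are units. If $\alpha$ is a unit, consider the form
$$t_2^d+xt_3^d+\cdots+x^{d-1}t_{d+1}^d-\alpha t_0^d.$$
Its reduction is a non-singular form of degree $d$ in $d+1$ variables. This has a non-trivial zero, which lifts by
Hensel's lemma. Setting the other coordinates equal to zero, we get a point of $Y$. If $\gamma$ is a unit, use
$\gamma t_1^d$ in place of $\alpha t_0^d$. \hfill $\Box$

\begin{prop} \label{hypobs}
Let $\rho_1$ be an irrational number with $2d-1<\rho_1<2d$. Then $Y$ is obstructed on $[\sqrt2,\rho_1]$.
\end{prop}
{\em Proof.} Let $\rho$, $(L,w)$ and $(t_0:\ldots:t_{n+1})$ be as in Definition \ref{obs}. Identify
$\Ga_\rho/d\Ga_\rho$ with $(\Z/d)^2$ by means of the basis $1,\rho$. The valuations of the non-zero terms on the left
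of (\ref{Y}) lie in distinct classes, none of which is in $\Sigma$. It follows that $(t_0,t_1)\neq(0,0)$, and that
the right hand side is either zero or has valuation with class outside $\Sigma$.

Denote the three terms on the right by $M,M_0,M_1$, in this order. If $M\neq 0$, then
$w(M)\in\rho+m\Ga_\rho$, so its class is one of the first four elements of $\Sigma$. We have
$$w(\alpha)=2d+\min(1+\rho,d),\qquad w(\gamma)=1+\rho+(d-1)\min(1+\rho,2d).$$
As $1<\rho<2d$, both values are at least $\rho+d$.

If $t_0t_1\neq0$ and $|w(t_0/t_1)|<1/2$, then $M$ has strictly smaller valuation than $M_0$ and $M_1$. This is
impossible, so (iii) holds.

Let $\rho=\sqrt2$ and $w(t_0)\leq w(t_1)$. Then $t_0\neq 0$, and $M_1$ does not have the least valuation among the
three terms. Since $1+\rho<d$, the class of $w(M_0)$ is $(1,1)$. Hence $w(M)\neq w(M_0)$, and the valuation of the
right hand side has class in $\Sigma$, a contradiction. This proves (i).

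For $\rho=\rho_1$ we have $1+\rho>2d$, so the class of $w(\gamma)$ is $(1,1)$. Exchanging the roles of $t_0$ and
$t_1$ in the previous argument we obtain (ii). \hfill $\Box$

\section{Main results} \label{S3}

\subsection{Proofs of Theorems A and B}

\noindent{\em Proof of Theorem A.} By Lemma \ref{smooth} and Proposition \ref{dploc}, the variety $X$ is a
quartic del Pezzo surface which is split at every valuation. By Propositions \ref{dpobs} and \ref{ivt} it has no
admissible model. \hfill $\Box$

\medskip

\noindent{\em Proof of Theorem B.} We use the hypersurface (\ref{Y}) and the surface of Section \ref{dp}.
By Propositions \ref{dpobs}, \ref{hypobs} and \ref{ivt}, neither has an admissible model or a point over $k((x,y))$.
By Propositions \ref{dploc} and \ref{hyploc}, it remains to check that the valuations in the statement have
$C_1$ residue fields.

The residue field of a non-trivial valuation of $k(x,y)$ has transcendence degree at most 1 over $k$, so it is $C_1$ by
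Tsen's theorem. Let $v$ be a non-trivial valuation of $k((x,y))$ whose ring contains $R=k[[x,y]]$. Its centre on $R$ is a
non-zero prime ideal. If this is the maximal ideal, the residue field has transcendence degree at most 1 over $k$ by
Abhyankar's inequality \cite[Theorem 1]{Abh56}. Otherwise $O_v$ is the localisation of $R$ at a prime of height 1.
The residue field is then isomorphic to $k((t))$, which is $C_1$ by Lang's theorem \cite{La52}. \hfill $\Box$

\begin{rem}{\rm
The field $k((x))(y)$ is contained in $k((x,y))$, so our varieties have no point over it. A non-trivial valuation of this field
whose ring contains $k[[x]]$ has a residue field that is finite over $k((x))$ or of transcendence degree at most 1 over $k$.
Hence the analogue of Theorem B (b) holds for $k((x))(y)$.}
\end{rem}

\subsection{Proof of Theorem C}

Now let $K$ be the function field of any geometrically integral $k$-variety. By resolution of singularities, to obtain an
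admissible model of $X$ it is enough to construct a smooth projective model $B$ of $K$ and an integral quasi-projective
$B$-scheme with generic fibre $X$ which contains an open subset $U$ of the required kind.

\begin{prop} \label{SB}
Let $K'$ be a finite \'etale $K$-algebra, let $Y$ be a Severi--Brauer scheme over $K'$, and let $X=R_{K'/K}(Y)$.
If $X$ is split at all discrete valuations of rank $1$, then $X$ has an admissible model.
\end{prop}
{\em Proof.} Let $E$ be a field factor of $K'$, and let $\beta\in\Br(E)$ be the class of $Y_E=Y\times_{K'}E$.
There is a morphism $X\times_KE\to Y_E$, so $\beta$ vanishes in $\Br(E(X))$. Let $v'$ be a discrete valuation of rank 1 on
$E$, and let $v$ be its restriction to $K$. By assumption there is a smooth $O_v$-scheme with geometrically integral fibres
whose generic fibre is open in $X$. After base change to $O_{v'}$ it gives an extension of $v'$ to $E(X)$ which is regular.
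The induced map on $H^1(-,\Q/\Z)$ of the residue fields is injective, so the residue of $\beta$ at $v'$ is zero.

Let $B$ be a smooth projective model of $K$, and let $B_E\to B$ be a smooth projective model of $E$. By purity,
$\beta$ extends to $\Br(B_E)$. The variety $Y_E$ is the projectivisation of a twisted vector space over $E$, which extends to
a twisted coherent sheaf on $B_E$. After blowing up the first non-zero Fitting ideal, the quotient of its pullback by torsion is
locally free. Replacing $B_E$ by this blowing-up, we can assume that $Y_E$ extends to a Severi--Brauer scheme over $B_E$.

Apply the flattening theorem \cite[I, 5.2.2]{RG71} to $\coprod_EB_E\to B$ and resolve the singularities of the new base.
After replacing $B$ we obtain a finite flat morphism $B'\to B$ with generic fibre $\Spec(K')$, and a Severi--Brauer scheme
$\Y\to B'$ extending $Y$. The Weil restriction $U=R_{B'/B}(\Y)$ is smooth and quasi-projective over $B$, and its fibres are
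non-empty and geometrically connected, see \cite[\S A.5]{CGP15}. Its generic fibre is $X$. \hfill $\Box$

\medskip

\noindent{\em Proof of Theorem C.} The first assertion is Proposition \ref{SB}. It covers quadric surfaces because a smooth
quadric surface is the Weil restriction of a conic from a quadratic \'etale algebra.

Suppose that $k$ is algebraically closed and $K$ has transcendence degree at most 2. We only need to consider quadrics of
dimension $n\geq 3$. These are isotropic by \cite{La52}, so they can be written as
$t_0t_1=\sum_{i=2}^{n+1}a_it_i^2$. Let $B$ be a smooth projective model of $K$. Choose a divisor $D$ on $B$ such that all the $a_i$ are
sections of ${\mathcal O}_B(D)$. If we let $t_1$ take values in ${\mathcal O}_B(D)$, the equation defines a closed subscheme of a
projective bundle over $B$. Its open subset $U$ given by $t_0\neq 0$ is isomorphic to $\A^n_B$. The closure of $U$ has the given quadric as
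generic fibre, so there is an admissible model.

Finally, let $K$ have transcendence degree $r\geq 3$. A regular system of parameters at a smooth closed point of a model of $K$
defines a valuation $v$ with value group $\Z^r$, ordered lexicographically. Let $a,b,c$ be three of these parameters, and let $X$ be the
quadric
$$t_0^2+at_1^2+bt_2^2+ct_3^2+abc\,t_4^2=0.$$
The valuations of the five coefficients are distinct modulo $2\Z^r$. Hence $X$ has no point over an extension of $(K,v)$ with the same
value group. By Lemma \ref{gauss}, it has no admissible model.

On the other hand, $X$ is split at every discrete valuation of rank 1, as was observed in \cite[\S 3.5]{CT11} for all smooth quadrics of
dimension at least 3. Indeed, three of the five coefficients have valuations of the same parity. After rescaling, they define a
conic on $X$ with unit coefficients, and Lemma \ref{gauss} applies. \hfill $\Box$

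\end{document}
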